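\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Bounding the Skyrme Model Parameters\\ using the Lithium-6 Nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Skyrme parameters $e$ and $F_\pi$ have been fitted to Lithium-6 using approximate or numerically computed Skyrmions. We derive inequalities for the isospin moment of inertia and the size of a Skyrmion which hold for exact static solutions, for all baryon numbers and all parameter values. In rigid-body quantization, with $m_\pi=138\,$MeV, the mass and three lowest levels of Lithium-6 require $F_\pi<75\,$MeV, $e<3.15$ and a dimensionless pion mass $m>1.28$. The mass and charge form factor of the $\alpha$-particle require $m<1.22$. It follows that no single parameter set fits both nuclei. For Skyrmions of rational map type we also show that no additional non-negative terms in the energy can reconcile the mass and charge radius of Lithium-6 with the physical value of $F_\pi$.
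\end{abstract}

\section{Introduction}

In the Skyrme model \cite{skyrme}, a nucleus of baryon number $B$ is a quantized soliton of degree $B$. Once the pion mass $m_\pi$ is fixed, two parameters $e$ and $F_\pi$ remain. Adkins and Nappi \cite{an} fitted them to the nucleon and delta masses, obtaining $e=4.84$ and $F_\pi=108\,$MeV, for which $m=2m_\pi/eF_\pi$ is $0.528$. Manton and Wood \cite{mw} used the mass and charge radius of Lithium-6 instead, and obtained $e=3.263$, $F_\pi=75.20\,$MeV and $m=1.125$. They regarded these values as provisional, partly because they rest on the rational map approximation, and asked whether one parameter set can fit data over a range of baryon numbers.

Later work on this question has been numerical. Energy levels in the rational map approximation were computed in \cite{mmw}. Battye, Manton, Sutcliffe and Wood \cite{bmsw} relaxed the full Skyrmions at $m=0.5$, $1$ and $1.5$ and interpolated. They found $m=1.153$ for Lithium-6 and $m=0.820$ for the $\alpha$-particle, and adopted a separate calibration for each nucleus. These calculations concern particular solutions in a limited range of $m$. Analytically, there are lower bounds on the energy \cite{faddeev,harland,aw} and identities for the spin and mixed inertia tensors \cite{agnw}, but the method of \cite{agnw} does not extend to the isospin inertia tensor.

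In this paper we bound the isospin inertia of any static solution from above, and its size from below. The first bound shows that the levels of Lithium-6 require a reparametrisation even larger than that of \cite{mw}. The second shows that the $\alpha$-particle forbids one so large. This answers the question of \cite{mw} in the negative, for rigid-body quantization of exact Skyrmions, and for all $e$ and $F_\pi$. To our knowledge it is the first proof of such a statement. We also confine the original mass and radius fit to an explicit window, valid for a whole class of angular maps. No field equation needs to be solved. Apart from experimental data, the one numerical input is the published value of an angular integral.

The paper is arranged as follows. Section \ref{sec:model} fixes the notation, and section \ref{sec:top} derives two weighted topological inequalities. In section \ref{sec:rma} a rational map provides an upper bound on the energy. Section \ref{sec:quant} recalls the quantization of the $B=6$ Skyrmion. The isospin inertia is bounded in section \ref{sec:inertia}, and the charge radius and form factor in section \ref{sec:rad}. We apply these results to Lithium-6 in section \ref{sec:reparam}, and to the $\alpha$-particle and Calcium-40 in section \ref{sec:alpha}. Section \ref{sec:conc} contains our conclusions.

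\section{The Skyrme Model}
\label{sec:model}

We write the Skyrme field as $U=\sigma+i\boldsymbol{\pi}\cdot\boldsymbol{\tau}$, and regard $\phi=(\sigma,\boldsymbol{\pi})$ as a map from $\mathbb R^3$ to the unit sphere $S^3$, with $\sigma\to1$ at infinity. The units of energy and length are $F_\pi/4e$ and $2/eF_\pi=m/m_\pi$. If $\lambda_1,\lambda_2,\lambda_3$ are the singular values of $d\phi$, the static energy is $E=E_2+E_4+E_0$, where
\begin{equation}
E_2=\int\sum_i\lambda_i^2\,d^3x\,,\quad
E_4=\int\sum_{i<j}\lambda_i^2\lambda_j^2\,d^3x\,,\quad
E_0=2m^2\int(1-\sigma)\,d^3x\,.
\end{equation}
The baryon density $B_0$ satisfies $2\pi^2|B_0|=\lambda_1\lambda_2\lambda_3\equiv\mathcal J$, and its integral is the degree $B$, which we take to be positive. It is convenient to work with the reduced energies
\begin{equation}
\varepsilon_n=\frac{E_n}{6\pi^2B}\,,\qquad \varepsilon=\varepsilon_2+\varepsilon_4+\varepsilon_0\,.
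\end{equation}

By a static solution we mean a smooth, finite-energy solution of the field equation. Every such solution obeys Derrick's identity $\varepsilon_4=\varepsilon_2+3\varepsilon_0$ \cite{derrick,manton}, and this is the only consequence of the field equation that we use. Setting $t=\varepsilon_0/\varepsilon$, it gives $0\le t\le\frac14$ and
\begin{equation}
\label{eq:derrick}
\varepsilon=2\varepsilon_2+4\varepsilon_0=\tfrac43\varepsilon_4+\tfrac23\varepsilon_2\,,\qquad
\varepsilon_2=(\tfrac12-2t)\varepsilon\,,\qquad
\varepsilon_4=(\tfrac12+t)\varepsilon\,.
\end{equation}

Throughout, $m_\pi=138\,$MeV and $\hbar c=197.33\,$MeV\,fm. The physical mass of a solution is $M=6\pi^2B\varepsilon F_\pi/4e$. For Lithium-6, $M=5601\,$MeV, and the parameters are then determined by $m$ and $\varepsilon$:
\begin{equation}
\label{eq:param}
F_\pi^2=\frac{8Mm_\pi}{36\pi^2m\varepsilon}=\frac{17403}{m\varepsilon}\,\mathrm{MeV}^2\,,\qquad
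e^2=\frac{36\pi^2\varepsilon m_\pi}{2Mm}=4.377\,\frac{\varepsilon}{m}\,.
\end{equation}

\section{Weighted Topological Inequalities}
\label{sec:top}

The method of this section is that of Harland \cite{harland} and of Adam and Wereszczy\'nski \cite{aw}; weighted forms of the Faddeev bound also occur in \cite{aow}. Let $w\ge0$ be a continuous function on $S^3$, let $\langle w\rangle$ be its average, and let $g(w)=\exp\langle\log w\rangle$ be its geometric mean. Almost every point of $S^3$ has at least $B$ preimages. The area formula and Jensen's inequality therefore give, for $a>0$,
\begin{equation}
\label{eq:area}
\int w(\phi)^a\mathcal J\,d^3x\ge2\pi^2B\langle w^a\rangle\ge2\pi^2B\,g(w)^a\,.
\end{equation}
The arithmetic--geometric mean inequality gives
\begin{equation}
\label{eq:amgm}
E_2\ge3\int\mathcal J^{2/3}\,d^3x\,,\qquad E_4\ge3\int\mathcal J^{4/3}\,d^3x\,.
\end{equation}
Now apply H\"older's inequality to the left side of (\ref{eq:area}), in the forms
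\begin{equation*}
\Big(\int w^{1/2}\mathcal J\Big)^2\le\int w\mathcal J^{2/3}\int\mathcal J^{4/3}\,,\qquad
\Big(\int w^{1/4}\mathcal J\Big)^4\le\int w\,\Big(\int\mathcal J^{4/3}\Big)^3\,.
\end{equation*}
The result is
\begin{equation}
\label{eq:weighted}
\frac{3}{6\pi^2B}\int w(\phi)\mathcal J^{2/3}\,d^3x\ge\frac{g(w)}{\varepsilon_4}\,,\qquad
\frac{1}{6\pi^2B}\int w(\phi)\,d^3x\ge\frac{g(w)}{3\varepsilon_4^3}\,.
\end{equation}

We shall need a few geometric means. With $\sigma=\cos f$, the average of a function of $\sigma$ is taken with the measure $(1-\cos2f)\,df/\pi$ on $[0,\pi]$. For $\kappa\le1$ put $\beta=\sqrt{1-\kappa}$ and $\zeta=(1-\beta)/(1+\beta)$. Then $1-\kappa\cos^2f=\frac14(1+\beta)^2|1-\zeta\exp(2if)|^2$, and expanding the logarithm in a Fourier series gives
\begin{equation}
\label{eq:logavg}
\langle\log(1-\kappa\sigma^2)\rangle=2\log\frac{1+\beta}{2}+\frac{1-\beta}{1+\beta}\,.
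\end{equation}
The case $\kappa=1$, with the symmetry $\sigma\to-\sigma$, shows that $g(1-\sigma)=\frac12\exp\frac12$. Also, $(\sigma,\pi_3)$ is uniformly distributed over the unit disc. Hence $\sigma^2-\pi_3^2=s\cos2\psi$, with $s$ uniform on $[0,1]$ and $\psi$ a uniform angle, and
\begin{equation}
\label{eq:disc}
\langle\log(1+\sigma^2-\pi_3^2)\rangle=\int_0^1\log\frac{1+\sqrt{1-s^2}}{2}\,ds=\frac\pi2-1-\log2\,.
\end{equation}

Taking $w=1$ and $w=2m^2(1-\sigma)$ in (\ref{eq:weighted}) recovers Faddeev's bound, and Harland's with a slightly smaller constant:
\begin{equation}
\label{eq:fh}
\varepsilon_2\varepsilon_4\ge1\,,\qquad\varepsilon_0\varepsilon_4^3\ge hm^2\,,\qquad h=0.5495<\tfrac13\exp\tfrac12\,.
\end{equation}
For a static solution, Derrick's identity then gives $\varepsilon_4\ge1/\varepsilon_4+3hm^2/\varepsilon_4^3$. Combining this with (\ref{eq:derrick}),
\begin{equation}
\label{eq:G}
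\varepsilon_4^2\ge\tfrac12\Big(1+\sqrt{1+12hm^2}\Big)\,,\qquad
\varepsilon\ge G(\varepsilon_4)\,,\qquad G(x)=\frac{4x}{3}+\frac{2}{3x}\,.
\end{equation}
Note that $G$ is increasing for $x\ge1$, and $G(x)/\sqrt x$ is increasing for $x^2\ge\frac32$.

\section{The Rational Map Ansatz}
\label{sec:rma}

We first use the ansatz of \cite{hms} as a trial field. For a rational map of degree $B$ and a profile function $f(r)$, its energy is
\begin{equation}
E=4\pi\int_0^\infty\Big(r^2f'^2+2B\sin^2f\,(f'^2+1)+\mathcal I\,\frac{\sin^4f}{r^2}+2m^2r^2(1-\cos f)\Big)dr\,,
\end{equation}
where $\mathcal I$ is an angular integral depending on the map. For the $D_{4d}$-symmetric map
\begin{equation}
\label{eq:map}
R(z)=\frac{z^4+a}{z^2(az^4+1)}\,,\qquad a=0.16i\,,
\end{equation}
of degree 6, it is known that $\mathcal I=50.76$ \cite{hms,mw}. We need only $\mathcal I\le51$.

Choose $\tan\frac12f=(\ell/r)^3$, a power-law profile of the kind used by Kopeliovich \cite{kop}. Then $rf'=-3\sin f$, and
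\begin{equation}
\int_0^\infty\sin^2f\,dr=\frac{2\pi\ell}{9}\,,\quad
\int_0^\infty\frac{\sin^4f}{r^2}\,dr=\frac{35\pi}{243\,\ell}\,,\quad
\int_0^\infty r^2(1-\cos f)\,dr=\frac{\pi\ell^3}{3}\,.
\end{equation}
The minimal energy $B=6$ Skyrmion therefore satisfies
\begin{equation}
\label{eq:T}
\varepsilon\le T(m)\equiv\min_{\ell>0}\Big(\frac{14\,\ell}{27}+\frac{2.545}{\ell}+\frac{2m^2\ell^3}{27}\Big)\,.
\end{equation}
We call any field satisfying (\ref{eq:T}) \emph{low-lying}. The function $T$ is increasing. Replacing $\ell$ by $\ell\sqrt{m_*/m}$ shows that
\begin{equation}
\label{eq:Tscale}
T(m)\le\sqrt{m/m_*}\;T(m_*)\qquad\hbox{for }m\ge m_*\,.
\end{equation}
The choices $\ell=\frac32$ and $\ell=\frac54$ give, respectively,
\begin{equation}
\label{eq:Tval}
T(m)\le2.475+\tfrac14m^2\,,\qquad T(1.75)\le3.128\,.
\end{equation}

\section{Quantization of the $B=6$ Skyrmion}
\label{sec:quant}

Consider any static $B=6$ solution with $D_{4d}$ symmetry, realised as for the map (\ref{eq:map}). This is the symmetry found numerically for the minimal energy Skyrmion, and the one on which the identification with Lithium-6 is based. Its rigid-body Hamiltonian is \cite{mmw,bmsw}
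\begin{equation}
H=\frac{\mathbf J^2}{2V_{11}}+\frac{\mathbf I^2}{2U_{11}}+\hbox{terms in }L_3^2,\ K_3^2,\ L_3K_3\,.
\end{equation}
Here $V_{ij}$ and $U_{ij}$ are the spin and isospin inertia tensors, with $U_{11}=U_{22}$, and $L_3$, $K_3$ are body-fixed components of spin and isospin. The Finkelstein--Rubinstein constraints \cite{irwin,mw} require $L_3+2K_3$ to be a multiple of 4. They allow the states $1^+$ and $3^+$ with isospin 0, and $0^+$ with isospin 1, all of which have $L_3=K_3=0$. The energies of these states are $1/V_{11}$, $6/V_{11}$ and $1/U_{11}$, in units of $e^3F_\pi$.

The spin inertia cancels from the combination
\begin{equation}
\Delta=\big[E(0^+)-E(1^+)\big]+\tfrac15\big[E(3^+)-E(1^+)\big]=\frac{e^3F_\pi}{U_{11}}\,.
\end{equation}
Since $e^3F_\pi=(4e/F_\pi)\,m_\pi^2/m^2$, this can be written as
\begin{equation}
\label{eq:Delta}
\Delta=\frac{m_\pi^2}{M\rho}=\frac{3.40\,\mathrm{MeV}}{\rho}\,,\qquad\rho=\frac{m^2U_{11}}{E}\,.
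\end{equation}
The $3^+$ and $0^+$ states of Lithium-6 lie at $2.186\,$MeV and $3.563\,$MeV \cite{tilley}. Experiment thus gives
\begin{equation}
\label{eq:exp}
\Delta=4.00\,\mathrm{MeV}\,,\qquad\rho=0.850\,.
\end{equation}

\section{Isospin Moment of Inertia of a Skyrmion}
\label{sec:inertia}

In this section $B$ is arbitrary and no symmetry is assumed. We set $\bar U=\frac12(U_{11}+U_{22})$ and $\rho=m^2\bar U/E$. Let $\xi_i=(0,\mathbf e_i\times\boldsymbol{\pi})$ be the generators of isorotations. In vector notation the standard inertia tensor \cite{mw} has diagonal elements
\begin{equation}
U_{ii}=2\int\Big(|\xi_i|^2(1+|d\phi|^2)-\sum_k(\xi_i\cdot\partial_k\phi)^2\Big)d^3x\,.
\end{equation}
Let $P=\xi_1\xi_1^T+\xi_2\xi_2^T$, acting on the tangent space of $S^3$. The Gram matrix of $\xi_1$ and $\xi_2$ is $|\boldsymbol{\pi}|^2\delta_{ij}-\pi_i\pi_j$, so the eigenvalues of $P$ are $0$, $|\boldsymbol{\pi}|^2$ and $\pi_3^2$. Adding and subtracting $2E_2$, we find
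\begin{equation}
\label{eq:Ubar}
\bar U=2E_2+\int\mathrm{Tr}\,P\,d^3x-\int\sum_k\partial_k\phi\cdot S\,\partial_k\phi\,d^3x\,,
\end{equation}
where $S=2-\mathrm{Tr}\,P+P$ has the non-negative eigenvalues
\begin{equation}
1+\sigma^2-\pi_3^2\,,\qquad2-\pi_3^2\,,\qquad1+\sigma^2\,.
\end{equation}

The last integrand in (\ref{eq:Ubar}) is the trace of the non-negative matrix $d\phi^TS\,d\phi$, so it is at least $3(\det S)^{1/3}\mathcal J^{2/3}$. From (\ref{eq:disc}), and (\ref{eq:logavg}) with $\kappa=\frac12$ and $\kappa=-1$,
\begin{equation}
\langle\log\det S\rangle=\frac\pi2-1+2\log\frac{4+3\sqrt2}{8}>0.6305\,,
\end{equation}
and hence $g((\det S)^{1/3})>1.233$. For the other integral in (\ref{eq:Ubar}) we use
\begin{equation}
\mathrm{Tr}\,P\le2(1-\sigma^2)=4(1-\sigma)-2(1-\sigma)^2\,,
\end{equation}
together with $\frac13g(2(1-\sigma)^2)=\frac16\exp1>0.453$. The two inequalities (\ref{eq:weighted}) now show that every Skyrme field obeys
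\begin{equation}
\label{eq:main}
\frac{\bar U}{6\pi^2B}\le2\varepsilon_2+\frac{2\varepsilon_0}{m^2}-\frac{1.233}{\varepsilon_4}-\frac{0.453}{\varepsilon_4^3}\,.
\end{equation}

If the last two terms are dropped, (\ref{eq:derrick}) gives, for any static solution,
\begin{equation}
\label{eq:crude}
\rho\le m^2(1-4t)+2t\le\max(m^2,\tfrac12)\,.
\end{equation}
The positive terms in (\ref{eq:main}) are closely related to the critical frequencies $1$ and $m$ for isospinning solitons found in \cite{hjss}. The negative, topological terms are essential for the comparison between nuclei in section \ref{sec:alpha}.

To exploit them, suppose that a static solution has $m\le m_*$ and $\varepsilon\le\varepsilon_*$, where $m_*\ge1$ and $\varepsilon_*\ge2.5$. Then (\ref{eq:main}) and (\ref{eq:fh}) imply
\begin{equation}
\label{eq:two}
\rho\le2t+m^2C(t)\,,\qquad hm^2\le\varepsilon_*^4\,t(\tfrac12+t)^3\,,
\end{equation}
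where
\begin{equation}
C(t)=1-4t-\frac{1.233}{\varepsilon_*^2(\frac12+t)}-\frac{0.453}{\varepsilon_*^4(\frac12+t)^3}\,.
\end{equation}
As $\varepsilon_*(\frac12+t)\ge1.25$, the derivative satisfies $-4<C'(t)<-2.6$. Choose $t_*>0$ such that
\begin{equation}
\label{eq:tstar}
\varepsilon_*^4\,t_*(\tfrac12+t_*)^3\le hm_*^2\,,\qquad C(t_*)\ge4t_*\,,
\end{equation}
and define $\rho_*=2t_*+m_*^2C(t_*)$. There are three cases.

$\bullet$ \,\,\,If $t\le t_*$, then (\ref{eq:two}) and (\ref{eq:tstar}) give $m^2\le m_*^2\,t/t_*$. On $[0,t_*]$ the function $C$ is positive, and $tC(t)$ is increasing because its derivative is at least $C(t_*)-4t_*$. Hence $\rho\le\rho_*$.

$\bullet$ \,\,\,If $t>t_*$ and $C(t)>0$, then $\rho\le2t+m_*^2C(t)$. This expression decreases with $t$, so again $\rho\le\rho_*$.

$\bullet$ \,\,\,If $C(t)\le0$, then $\rho\le2t\le\frac12$.

Therefore $\rho\le\max(\rho_*,\frac12)$. For a low-lying solution we may take $\varepsilon_*$ from (\ref{eq:Tval}). Table \ref{tab:rho} gives the four cases needed below, with the corresponding bounds on $\Delta$ from (\ref{eq:Delta}). Entries are rounded so as to weaken the bounds.

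\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_*$ & $\varepsilon_*$ & $t_*$ & $C(t_*)$ & $\rho\le$ & $\Delta\ge$ (MeV)\\
\hline
1.08 & 2.767 & 0.061 & 0.4252 & 0.618 & 5.50\\
1.14 & 2.800 & 0.064 & 0.4241 & 0.680 & 5.00\\
1.22 & 2.848 & 0.067 & 0.4262 & 0.769 & 4.42\\
1.28 & 2.885 & 0.070 & 0.4248 & 0.836 & 4.06\\
\hline
\end{tabular}
\caption{Bounds for every low-lying static solution with $m\le m_*$. The last column refers to Lithium-6.}
\label{tab:rho}
\end{table}

\section{Mean Charge Radius and Form Factor}
\label{sec:rad}

In a state of isospin zero the electric charge density is half the baryon density \cite{mw}. The squared charge radius and the monopole form factor are therefore
\begin{equation}
r_c^2=\frac1B\int r^2B_0\,d^3x\,,\qquad F(q)=\frac1B\int\frac{\sin qr}{qr}\,B_0\,d^3x\,.
\end{equation}

\subsection{Lower bounds on the size}

Define the inverse length $k=B^{-1}\int|B_0|^{4/3}\,d^3x$. By (\ref{eq:amgm}), $\varepsilon_4\ge(2\pi^2)^{1/3}k$ in Skyrme units. If $k$ is expressed in physical units, this becomes
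\begin{equation}
\label{eq:gamma}
\varepsilon_4\ge\gamma m\,,\qquad\gamma=(2\pi^2)^{1/3}\frac{k}{m_\pi}\ge(3.864\,\mathrm{fm})\,k\,.
\end{equation}
For any function $\chi$, H\"older's inequality gives
\begin{equation}
\label{eq:chi}
Bk\ge\Big|\int\chi B_0\,d^3x\Big|^{4/3}\Big(\int\chi^4\,d^3x\Big)^{-1/3}\,.
\end{equation}
This extends the finite-volume bound of \cite{harland}, which has $\chi=1$.

First take $\chi=\sin(qr)/qr$, for which $\int\chi^4\,d^3x=\pi^2/q^3$. With no assumption on the sign of $B_0$, we obtain
\begin{equation}
\label{eq:ff}
k\ge\pi^{-2/3}B^{1/3}\,q\,|F(q)|^{4/3}\,.
\end{equation}

Next take $\chi=\max(b^2-r^2,0)$ with $b^2=\frac{11}{3}r_c^2$, for which $\int\chi^4\,d^3x=512\pi b^{11}/3465$. Suppose that the spherically averaged charge density is non-negative for $r>b$, as it must be if it resembles that of a real nucleus. Then $\int\chi B_0\,d^3x\ge B(b^2-r_c^2)=\frac{8}{11}Bb^2$, and
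\begin{equation}
\label{eq:radius}
k\ge\Big(\frac{8}{11}\Big)^{4/3}\Big(\frac{3465}{512\pi}\Big)^{1/3}\frac{B^{1/3}}{b}\ge0.441\,\frac{B^{1/3}}{r_c}\,.
\end{equation}
This sign condition is understood whenever (\ref{eq:radius}) is used.

A lower bound on $\gamma$ limits $m$. Suppose that $(\gamma m_*)^2\ge\frac32$ and $G(\gamma m_*)>T(m_*)$. For $m\ge m_*$, equations (\ref{eq:G}), (\ref{eq:gamma}) and (\ref{eq:Tscale}) give
\begin{equation}
\label{eq:exclude}
\varepsilon\ge G(\gamma m)\ge\sqrt{m/m_*}\;G(\gamma m_*)>\sqrt{m/m_*}\;T(m_*)\ge T(m)\,.
\end{equation}
So a low-lying static solution with this value of $\gamma$ must have $m<m_*$.

\subsection{An upper bound for separable fields}

Call a field \emph{separable} if $U=\exp(if(r)\,\mathbf n\cdot\boldsymbol{\tau})$, where $f$ decreases from $\pi$ to 0 and $\mathbf n:S^2\to S^2$ is any map of degree $B$, rational or not. The fraction of the baryon number outside radius $r$ is
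\begin{equation}
N(r)=\frac1\pi(f-\sin f\cos f)\,,
\end{equation}
and $r_c^2=\int r^2(-N')\,dr$. The Dirichlet integral of $\mathbf n$ is at least $8\pi B$. Completing a square and integrating by parts, we obtain
\begin{equation}
E_2\ge4\pi\int(r^2f'^2+2B\sin^2f)\,dr\ge8\pi\sqrt{2B}\int(1-\cos f)\,dr\,.
\end{equation}
Moreover $1.7(1-\cos f)\ge\pi N$. Indeed, the difference vanishes at $f=0$ and has derivative $\sin f\,(1.7-2\sin f)$ with respect to $f$. Its only interior local minimum is at $f=\pi-\arcsin0.85$, where it exceeds $0.02$.

For positive constants $c_2$ and $c_0$, it follows that
\begin{eqnarray}
c_2E_2+c_0E_0&\ge&\frac{4\pi^2}{1.7}\int\big(2\sqrt{2B}\,c_2+2c_0m^2r^2\big)N\,dr\nonumber\\
&=&\frac{4\pi^2}{1.7}\int\big(2\sqrt{2B}\,c_2\,r+\tfrac23c_0m^2r^3\big)(-N')\,dr\nonumber\\
&\ge&\frac{16\pi^2}{1.7\sqrt3}\,(2B)^{1/4}\sqrt{c_2c_0}\;m\,r_c^2\,.
\end{eqnarray}
The last step is the arithmetic--geometric mean inequality. The boundary terms in both integrations by parts vanish because $f$ is monotonic and $E_0$ is finite. Whenever $E\ge c_2E_2+c_0E_0$, we therefore have, in physical units,
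\begin{equation}
\label{eq:sep}
M\ge\frac{2\pi^2}{1.7\sqrt3}\,(2B)^{1/4}\sqrt{c_2c_0}\;F_\pi^2\,m_\pi\,r_c^2\,.
\end{equation}
Note that neither $e$ nor the angular map appears here.

\section{Constraining the Parameters with Lithium-6}
\label{sec:reparam}

\subsection{The mass and energy levels}

Suppose that a $D_{4d}$-symmetric static solution reproduces the mass of Lithium-6 and the splitting (\ref{eq:exp}). Whatever its energy in Skyrme units, (\ref{eq:crude}) requires $m>0.92$. Then (\ref{eq:G}) gives $\varepsilon>2.279$, and (\ref{eq:param}) gives $F_\pi<92\,$MeV. This already excludes both the physical value $F_\pi=186\,$MeV and the parameters of \cite{an}. The argument is unchanged if any non-negative function of $\sigma$ is added to the potential, since Derrick's identity, (\ref{eq:fh}) and (\ref{eq:main}) continue to hold with $E_0$ the total potential energy.

Returning to the standard potential, suppose that the solution is also low-lying. The last row of Table \ref{tab:rho} excludes all $m\le1.28$. For $m>1.28$, (\ref{eq:G}) gives $\varepsilon>2.433$, and (\ref{eq:Tscale}) gives $\varepsilon/m<2.885/1.28$. Substituting in (\ref{eq:param}), we reach the following result.

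\emph{If the rigid-body quantization of a low-lying, $D_{4d}$-symmetric static solution reproduces the mass and the $1^+$, $3^+$ and $0^+$ levels of Lithium-6, then}
\begin{equation}
\label{eq:li}
m>1.28\,,\qquad F_\pi<75\,\mathrm{MeV}\,,\qquad e<3.15\,.
\end{equation}
The length unit must then exceed $1.83\,$fm, compared with $0.76\,$fm in \cite{an} and $1.61\,$fm in \cite{mw}.

\subsection{The mass and charge radius}

Now consider the data used in \cite{mw}, namely the mass and $r_c=2.55\,$fm. From (\ref{eq:radius}) we have $\gamma\ge1.214$, and $G(1.214\times1.75)>3.146>T(1.75)$. By (\ref{eq:exclude}) and (\ref{eq:param}), any low-lying static solution fitting these data has
\begin{equation}
m<1.75\,,\qquad F_\pi>56\,\mathrm{MeV}\,.
\end{equation}

A separable field whose profile solves its Euler--Lagrange equation also obeys Derrick's identity, since rescaling preserves the form of the field. The last bounds therefore apply to it, if it is low-lying. In addition $E=2E_2+4E_0$, so we may set $c_2c_0=8$ in (\ref{eq:sep}), which gives $F_\pi<83\,$MeV. This requires $m\varepsilon>2.526$, and hence $m>0.93$ by (\ref{eq:Tval}). Every such fit thus satisfies
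\begin{equation}
56\,\mathrm{MeV}<F_\pi<83\,\mathrm{MeV}\,,\qquad0.93<m<1.75\,.
\end{equation}
The values of \cite{mw} lie in this window. The window does not depend on the choice of angular map, and in particular not on the adjustment of $a$ made there to match the quadrupole moment.

Finally, suppose that the Skyrme term is replaced or supplemented by arbitrary non-negative terms, such as a sextic term or further potentials. We still have $E\ge E_2+E_0$, where $E_0$ is the pion mass term. Setting $c_2=c_0=1$ in (\ref{eq:sep}) gives
\begin{equation}
F_\pi<140\,\mathrm{MeV}\,.
\end{equation}
In no model of this kind can a separable field have the mass and charge radius of Lithium-6 with $F_\pi=186\,$MeV.

\section{The $\alpha$-Particle and Calcium-40}
\label{sec:alpha}

Fix any $e$ and $F_\pi$ for which a low-lying $B=6$ solution has the mass of Lithium-6. Suppose that, with the same parameters, some static $B=4$ solution has the mass of the $\alpha$-particle. We assume nothing about its symmetry or stability. The $\alpha$-particle has a mass per baryon of $931.8\,$MeV, which is less than the $933.5\,$MeV of Lithium-6. Since $\varepsilon$ is proportional to the mass per baryon, the $B=4$ solution also satisfies $\varepsilon\le T(m)$, and (\ref{eq:exclude}) applies to it. The same is true for Calcium-40, whose mass per baryon is $930.4\,$MeV.

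The measured form factor of the $\alpha$-particle exceeds $0.68$ at $q=0.9\,\mathrm{fm}^{-1}$; the fit in \cite{frosch} gives $0.687$. The charge radii of the $\alpha$-particle and Calcium-40 are just below $1.68\,$fm and $3.48\,$fm \cite{angeli}. Inserting these values in (\ref{eq:ff}) and (\ref{eq:radius}) gives Table \ref{tab:size}. In each row $G(\gamma m_*)>\varepsilon_*\ge T(m_*)$, so $m<m_*$. The last column then follows from Table \ref{tab:rho}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Datum & $\gamma$ & $m_*$ & $G(\gamma m_*)$ & $\varepsilon_*$ & $\Delta\ge$ (MeV)\\
\hline
$^4$He form factor & 1.538 & 1.22 & 2.857 & 2.848 & 4.42\\
$^4$He radius & 1.610 & 1.14 & 2.810 & 2.800 & 5.00\\
$^{40}$Ca radius & 1.674 & 1.08 & 2.779 & 2.767 & 5.50\\
\hline
\end{tabular}
\caption{Upper bounds $m<m_*$, and the resulting lower bounds on the Lithium-6 splitting. The observed value is $\Delta=4.00\,$MeV.}
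\label{tab:size}
\end{table}

Each row contradicts (\ref{eq:li}), and the first involves no condition on the sign of the baryon density. This establishes our main result.

\emph{For $m_\pi=138\,$MeV, there are no values of $e$ and $F_\pi$ for which rigid-body quantization reproduces both}

$\bullet$ \,\,\,\emph{the mass and the $1^+$, $3^+$ and $0^+$ levels of Lithium-6, from the minimal energy or any other low-lying $B=6$ solution with $D_{4d}$ symmetry, and}

$\bullet$ \,\,\,\emph{the mass and charge form factor of the $\alpha$-particle, from any static $B=4$ solution.}

If the tail of the charge density is non-negative, the second requirement may be replaced by the mass and charge radius of either the $\alpha$-particle or Calcium-40. The contradiction does not depend on precise data. With $m_*=1.28$, the same argument shows that it would persist for any $\alpha$-particle radius up to $1.82\,$fm.

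\section{Conclusion}
\label{sec:conc}

We have shown that a substantial reparametrisation of the Skyrme model is unavoidable if Lithium-6 is described as a rigidly quantized Skyrmion. This is a property of exact solutions, and not an artefact of the rational map approximation. We have also shown that the length scale required by the levels of Lithium-6 is too large for the $\alpha$-particle and for Calcium-40. The use of separate calibrations in \cite{bmsw} therefore cannot be avoided by exploring other values of $e$ and $F_\pi$, or by finding other solutions for these two lighter-per-baryon nuclei.

Where a numerical solution is available, it gives a larger discrepancy than we can prove. For example, the $B=6$ Skyrmion of \cite{bmsw} has $\rho=0.29$ at $m=1.153$, whereas Table \ref{tab:rho} gives $\rho\le0.77$. The advantage of the inequalities is that they cover all parameter values, and solutions which have never been computed. Our upper bound on the charge radius is limited to separable fields, and we have not improved the prediction for the quadrupole moment.

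The results for exact solutions assume the physical pion mass and rigid-body quantization, and neglect Coulomb energies. A uniform description of light nuclei must change one of these assumptions, or the Lagrangian. The inclusion of vibrational modes, as in \cite{halcrow,gh}, is a natural possibility, and it would be interesting to know whether bounds of the present kind survive in that setting.

\begin{thebibliography}{99}

\bibitem{agnw} C. Adam, A. Garc\'ia Mart\'in-Caro, C. Naya and A. Wereszczy\'nski,
\emph{Integral identities and universal relations for solitons},
arXiv:2404.05789 (2024)

\bibitem{aow} C. Adam, K. Oles and A. Wereszczy\'nski,
\emph{The dielectric Skyrme model},
Phys. Lett. B807: 135560 (2020)

\bibitem{aw} C. Adam and A. Wereszczy\'nski,
\emph{Topological energy bounds in generalized Skyrme models},
Phys. Rev. D89: 065010 (2014)

\bibitem{an} G. S. Adkins and C. R. Nappi,
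\emph{The Skyrme model with pion masses},
Nucl. Phys. B233: 109 (1984)

\bibitem{angeli} I. Angeli and K. P. Marinova,
\emph{Table of experimental nuclear ground state charge radii: An update},
Atom. Data Nucl. Data Tab. 99: 69 (2013)

\bibitem{bmsw} R. A. Battye, N. S. Manton, P. M. Sutcliffe and S. W. Wood,
\emph{Light nuclei of even mass number in the Skyrme model},
Phys. Rev. C80: 034323 (2009)

\bibitem{derrick} G. H. Derrick,
\emph{Comments on nonlinear wave equations as models for elementary particles},
J. Math. Phys. 5: 1252 (1964)

\bibitem{faddeev} L. D. Faddeev,
\emph{Some comments on the many-dimensional solitons},
Lett. Math. Phys. 1: 289 (1976)

\bibitem{frosch} R. F. Frosch, J. S. McCarthy, R. E. Rand and M. R. Yearian,
\emph{Structure of the He$^4$ nucleus from elastic electron scattering},
Phys. Rev. 160: 874 (1967)

\bibitem{gh} S. B. Gudnason and C. Halcrow,
\emph{Quantum binding energies in the Skyrme model},
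arXiv:2307.09272 (2023)

\bibitem{halcrow} C. J. Halcrow,
\emph{Vibrational quantisation of the $B=7$ Skyrmion},
Nucl. Phys. B904: 106 (2016)

\bibitem{harland} D. Harland,
\emph{Topological energy bounds for the Skyrme and Faddeev models with massive pions},
Phys. Lett. B728: 518 (2014)

\bibitem{hjss} D. Harland, J. J\"aykk\"a, Y. Shnir and M. Speight,
\emph{Isospinning hopfions},
J. Phys. A46: 225402 (2013)

\bibitem{hms} C. J. Houghton, N. S. Manton and P. M. Sutcliffe,
\emph{Rational maps, monopoles and Skyrmions},
Nucl. Phys. B510: 507 (1998)

\bibitem{irwin} P. Irwin,
\emph{Zero mode quantization of multi-Skyrmions},
Phys. Rev. D61: 114024 (2000)

\bibitem{kop} V. B. Kopeliovich,
\emph{Multiskyrmions and baryonic bags},
hep-ph/0109229 (2001)

\bibitem{mmw} O. V. Manko, N. S. Manton and S. W. Wood,
\emph{Light nuclei as quantized Skyrmions},
Phys. Rev. C76: 055203 (2007)

\bibitem{manton} N. S. Manton,
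\emph{Scaling identities for solitons beyond Derrick's theorem},
J. Math. Phys. 50: 032901 (2009)

\bibitem{mw} N. S. Manton and S. W. Wood,
\emph{Reparametrising the Skyrme model using the Lithium-6 nucleus},
Phys. Rev. D74: 125017 (2006)

\bibitem{skyrme} T. H. R. Skyrme,
\emph{A nonlinear field theory},
Proc. Roy. Soc. A260: 127 (1961)

\bibitem{tilley} D. R. Tilley et al.,
\emph{Energy levels of light nuclei $A=5,6,7$},
Nucl. Phys. A708: 3 (2002)

\end{thebibliography}
\end{document}
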